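\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{natbib}
\usepackage[a4paper]{geometry}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bQ}{\overline{Q}}
\newcommand{\bPi}{\overline{\Pi}}
\newcommand{\bR}{\overline{R}}
\newcommand{\hx}{\widehat{\xi}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pn}[1]{\langle#1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

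\title{Sharp rates in the quenched limit theorems for the directed random walk
on the backbone of an oriented percolation cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the directed random walk on the backbone of supercritical
oriented percolation on $\Z^d\times\Z$, which describes an ancestral lineage in
the discrete-time contact process. For all $d\ge1$ and $p>p_c$ we prove a
pointwise quenched local limit theorem and a quenched Berry--Esseen bound. The
rates hold in every moment and are $n^{-1/4}$ for $d=1$, $\sqrt{(\log n)/n}$ for
$d=2$ and $n^{-1/2}$ for $d\ge3$. We also identify the leading random correction
to the quenched central limit theorem and deduce that these rates are exact when
$p<1$. The proofs rest on a renewal equation that holds for a fixed realisation
of the cluster.
\end{abstract}

\section{Introduction and main results}

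In a spatially structured population an individual inherits its genetic type
from a remote ancestor, so predictions about types depend on where this ancestor
lived. When local population sizes fluctuate, the ancestral lineage is a random
walk in the random environment formed by the history of the population. Only one
history is ever realised. One would therefore like to know how far the law of
the lineage given the history, the \emph{quenched} law, is from the Gaussian law
predicted by averaging.

We answer this question for the model of \citet{BCDG}, in which the population
is a stationary discrete-time contact process. After time reversal the lineage
becomes a directed walk on those sites of an oriented percolation configuration
that are connected to infinity. This environment is not elliptic, and each
transition probability depends on the entire future of the configuration.

The model is as follows. Let $\omega(v)$, $v=(x(v),t(v))\in\Z^d\times\Z$, be
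i.i.d.\ Bernoulli($p$) variables under $\Pr$, and call $v$ \emph{open} if
$\omega(v)=1$. A \emph{path} is a sequence of sites with $v_{i+1}\in U(v_i)$,
where
\[
  U(x,n)\coloneqq\{(y,n+1):\norm{y-x}\le1\}
\]
and $\norm{\cdot}$ is the $\sup$-norm. The \emph{backbone} $\CC$ is the set of
starting points of infinite paths of open sites, and $\xi\coloneqq\one_\CC$. Put
$o\coloneqq(\mathbf 0,0)$ and $B_0\coloneqq\{o\in\CC\}$. We always assume
$p>p_c$, so that $\theta\coloneqq\Pr(B_0)>0$, and we write
$\tP\coloneqq\Pr(\,\cdot\,|B_0)$. The walk jumps from $v\in\CC$ to a uniformly
chosen site of $U(v)\cap\CC$. For $\omega\in B_0$, let $(X_n,n)_{n\ge0}$ be the
walk started at $o$ and $P_\omega$ its law. More generally, for $v\in\CC$ let
$G(v,w)$ be the probability, given $\omega$, that the walk started at $v$ visits
$w$. For $v\notin\CC$ put $G(v,w)\coloneqq0$.

The main theorem of \citet{BCDG} is the quenched central limit theorem: there is
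$\sigma^2>0$ such that, with $\Phi$ the centred normal law of covariance
$\sigma^2I$,
\begin{equation}\label{eq:qclt}
  E_\omega\big[f(X_n/\sqrt n)\big]\to\Phi(f)\qquad\tP\text{-a.s.,
  for every }f\in C_b(\R^d).
\end{equation}
\citet{BBDS1,BBDS2} refined this to a local limit theorem in total variation,
stated without a rate. Our first result gives an error bound at every single
site. Let $g_t$ be the density of the centred normal law with covariance
$\sigma^2tI$, and for $t\ge1$ set
\[
  r(t)\coloneqq
  \begin{cases}
    t^{-1/4},&d=1,\\
    t^{-1/2}\sqrt{\log(1+t)},&d=2,\\
    t^{-1/2},&d\ge3.
  \end{cases}
\]

\begin{theorem}[Pointwise quenched local limit theorem]\label{thm:llt}
Let $d\ge1$ and $p\in(p_c,1]$. The limit
\begin{equation}\label{eq:phi}
  \varphi(w)\coloneqq\lim_{s\to-\infty}\theta^{-1}\sum_{v:\,t(v)=s}G(v,w)
\end{equation}
exists in $L^k(\Pr)$ for all $k\in[1,\infty)$ and defines a stationary field of
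mean one. For each such $k$ there is $C<\infty$ such that for all $n\ge1$ and
$x\in\Z^d$
\begin{equation}\label{eq:llt}
  \tE\Big[\big|P_\omega(X_n=x)-g_n(x)\varphi(x,n)\big|^k\Big]^{1/k}
  \le C\,\frac{r(n+\norm x^2)}{(n+\norm x^2)^{d/2}}.
\end{equation}
In particular, $\EE_n\coloneqq\sum_x|P_\omega(X_n=x)-g_n(x)\varphi(x,n)|$
satisfies $\tE[\EE_n^k]^{1/k}=O(r(n))$, and for every $\varepsilon>0$
\begin{equation}\label{eq:as}
  \EE_n+n^{d/2}\sup_x\big|P_\omega(X_n=x)-g_n(x)\varphi(x,n)\big|
  =O\big(n^\varepsilon r(n)\big)\qquad\tP\text{-a.s.}
\end{equation}
\end{theorem}

The factor $\varphi$ averages out over large sets, which leads to a rate in
\eqref{eq:qclt}. With inequalities between vectors read coordinatewise, let
\[
  \KK_n\coloneqq\sup_{y\in\R^d}
  \big|P_\omega(X_n/\sqrt n\le y)-\Phi(\{z:z\le y\})\big|.
\]

\begin{theorem}[Quenched Berry--Esseen bound]\label{thm:be}
For $d\ge1$, $p\in(p_c,1]$ and $k\in[1,\infty)$ we have
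$\tE[\KK_n^k]^{1/k}=O(r(n))$.
\end{theorem}

The last theorem identifies the next term in \eqref{eq:qclt} and shows that
$r(n)$ is the exact order. For $f\in C^4(\R^d)$ with bounded derivatives of
orders one to four, put
\[
  W_n(f)\coloneqq\frac{E_\omega[f(X_n/\sqrt n)]-\Phi(f)}{r(n)},\qquad
  F(y,s)\coloneqq\int f\big(y+\sqrt{1-s}\,z\big)\,\Phi(dz),\quad s\in[0,1].
\]

\begin{theorem}[Fluctuations \& optimality]\label{thm:fluct}
Let $p\in(p_c,1)$.
\begin{itemize}
\item[(a)] If $d\ge3$, then $\chi\coloneqq\lim_nE_\omega[X_n]$ exists in
$L^2(\tP)$ and its covariance matrix is a positive multiple of $I$. For all $f$
as above, $W_n(f)\to\chi\cdot\Phi(\nabla f)$ in $L^2(\tP)$.
\item[(b)] If $d\le2$, there is $\beta\in(0,\infty)$ such that for all $f$ as
above the law of $W_n(f)$ under $\tP$ converges to the centred normal law with
variance $\beta^2V(f)$, where
\[
  V(f)\coloneqq\int_0^1\!\!\int_\R g_s(y)^2\,|\nabla F(y,s)|^2\,dy\,ds
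  \quad(d=1),\qquad
  V(f)\coloneqq\frac{|\Phi(\nabla f)|^2}{4\pi\sigma^2}\quad(d=2).
\]
\item[(c)] For every $d\ge1$ we have $\liminf_n\tE[\KK_n]/r(n)>0$ and
$\liminf_n\tE[\EE_n]/r(n)>0$.
\end{itemize}
\end{theorem}

\begin{remark}[The quenched mean]
Linear functions are allowed in Theorem~\ref{thm:fluct}. Thus $E_\omega[X_n]$
has non-degenerate Gaussian fluctuations, of order $n^{1/4}$ in $d=1$ and of
order $\sqrt{\log n}$ in $d=2$.
\end{remark}

\begin{remark}[The field $\varphi$]
In \citet{BBDS1,BBDS2} the prefactor, call it $\varphi'$, is the shifted density
of an invariant law for the environment seen from the walk. Their theorems and
Theorem~\ref{thm:llt} give $\sum_xg_n(x)|\varphi-\varphi'|(x,n)\to0$ in
$\tP$-probability, so $\varphi=\varphi'$ by the ergodic theorem.
Remark~\ref{rem:support} determines where $\varphi$ is positive.
\end{remark}

\begin{remark}[Relation to the literature]
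The following works are closest to ours in results or in method.
\begin{itemize}
\item \citet{BBDS1} for $d\ge3$, and \citet{BBDS2} for all $d$, prove
$\EE_n\to0$ almost surely, following the strategy of \citet{BCR}. Finiteness of
all moments of the prefactor already follows from their work. Their quantitative
input compares quenched and annealed probabilities of boxes of side
$n^{\vartheta/2}$, $0<\vartheta<1$. The error, relative to the typical mass of a
box, is $n^{-3\vartheta/20}$; for $d\ge3$, \citet{Steiber} has
$n^{-\vartheta/6}$. Our proofs do not use these results.
\item For environments that are i.i.d.\ in space and time, corrections of the
orders in Theorem~\ref{thm:fluct} were found by \citet{BMP}, \citet{Bernabei} and
\citet{BP}, in part under a smallness assumption on the disorder. See
\citet{BRS} for the quenched mean in $d=1$, and \citet{DP} for Gaussian
fluctuations of stochastic flows of kernels in all dimensions. In these models
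the transition kernels at different times are independent, which fails here.
\item The identity \eqref{eq:duhamel} below is a variant of the expansion of
\citet{Sinai} for directed polymers, in the renewal form used by \citet{IV} at
weak disorder. We modify it by means of $\xi$, so that the noise acts only on
increments of the annealed kernel. We have no small parameter, and
Section~\ref{sec:llt} provides a substitute for one.
\item Bounding quenched fluctuations by encounters of two walks, as
Lemma~\ref{lem:upper} does implicitly, goes back to \citet{BS}. The cancellation
argument in Lemma~\ref{lem:memory} is in the spirit of the zero--two law of
\citet{OS}.
\end{itemize}
\end{remark}

Section~\ref{sec:renewal} sets up the quenched renewal equation and a moment
inequality. In Section~\ref{sec:llt} we state a stability estimate for this
equation, deduce Theorem~\ref{thm:llt}, and then prove the estimate.
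Theorems~\ref{thm:be} and~\ref{thm:fluct} are proved in Section~\ref{sec:clt}.
Appendix~\ref{sec:app} contains the Fourier estimates for the annealed kernel.

\section{Quenched renewal structure}\label{sec:renewal}

We write $\norm\cdot_k$ for the norm of $L^k(\Pr)$; it suffices to treat
$k\ge2$. Constants $c,C\in(0,\infty)$ may depend on $d,p,k$, and further
dependence is indicated. Let $\Lambda_t\coloneqq\Z^d\times\{t\}$ be the $t$-th
\emph{layer}, and
\[
  \FF_t\coloneqq\sigma(\omega(v):t(v)<t),\qquad
  \FF^t\coloneqq\sigma(\omega(v):t(v)\ge t).
\]
A random field $\mu$ is \emph{adapted} if each $\mu(v)$ is
$\FF_{t(v)}$-measurable. We put $\mu(B)\coloneqq\sum_{v\in B}\mu(v)$. Distances
and decay are measured by
\[
  \pn v\coloneqq1+\norm{x(v)}+|t(v)|^{1/2},\qquad
  \kappa(v)\coloneqq\pn v^{-2d-2}.
\]
The function $\pn\cdot$ is subadditive, and $\{\pn v\le\varrho\}$ has at most
$C\varrho^{d+2}$ points. Hence, for $\varrho\ge1$,
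\begin{equation}\label{eq:sums}
  \sum_{\pn v\ge\varrho}\kappa(v)\le C\varrho^{-d},\qquad
  \sum_{\pn v\le\varrho}\pn v^{-2d}\le C\varrho^2r(\varrho^2)^2.
\end{equation}

\subsection{Local construction and renewal equation}

We use the local construction of \citet[Section~2]{BCDG}, which builds on
\citet{Kuczek} and \citet{Neuhauser}. Attach to each site $v$ an independent
uniform ordering of $U(v)$; from now on $P_\omega$ averages over these
orderings. They order the paths of a given length from $v$ lexicographically.

Call a finite path \emph{admissible} if all its sites, except possibly the last,
are open. Let $\gamma^v_n$ be the first admissible path of length $n$ from $v$,
and $\xi^{(n)}(v)$ the indicator that it exists. For $v\in\CC$ let
$\gamma^v_\infty$ be the first infinite open path from $v$. It always moves to
the first neighbour in $\CC$, so it is a realisation of the walk. For
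$n\le\infty$, an integer $j\le n$ is a \emph{cut} of $\gamma^v_n$ if
$\gamma^v_j$ is an initial piece of $\gamma^v_n$. The cuts of $\gamma^o_\infty$
are the regeneration times of \citet{BCDG}. We write $\tau$ for the first
positive cut of $\gamma^v_\infty$.

We take the following facts from \citet[Lemmas~2.5 and~A.1, Remark~1.1]{BCDG}:
\begin{equation}\label{eq:input}
  \tP(\tau>n)\le Ce^{-cn},\qquad
  \Pr\big(\xi^{(n)}(o)\ne\xi(o)\big)\le Ce^{-cn},\qquad
  \sigma^2=\frac{\tE[(X_\tau\cdot e_1)^2]}{\tE[\tau]}.
\end{equation}
The only other input from that paper is a consequence of \eqref{eq:qclt}:
\begin{equation}\label{eq:noatom}
  \max_xP_\omega(X_n=x)\to0\qquad\tP\text{-a.s.}
\end{equation}

For $n=t(w)-t(v)\ge0$ define
\begin{align*}
  Q(v,w)&\coloneqq P_\omega(\gamma^v_n\text{ exists and ends at }w),\\
  \Pi(v,w)&\coloneqq\one_{\{n\ge1\}}P_\omega(\gamma^v_n\text{ exists, ends at }w
    \text{ and has no cut in }[1,n-1]),\\
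  R(v,w)&\coloneqq P_\omega(\gamma^v_\infty\text{ exists, visits }w
    \text{ and has no cut in }[1,n]),
\end{align*}
and let these kernels vanish for $n<0$. They are supported in the cone
$\norm{x(w)-x(v)}\le n$, and their sums over $w$ in one layer are at most one.
All three are $\FF^{t(v)}$-measurable. Moreover, $Q(v,w)$ and $\Pi(v,w)$ depend
only on $\omega$ in the box
\[
  \Box_n(v)\coloneqq v+[-n,n]^d\times[0,n),
\]
so they are also $\FF_{t(w)}$-measurable. We multiply kernels and fields as
matrices and vectors. A bar denotes expectation under $\Pr$, and
$\bQ(w)\coloneqq\bQ(o,w)$.

\begin{lemma}[Renewal equation]\label{lem:renewal}
Almost surely,
\[
  Q=I+Q\Pi=I+\Pi Q,\qquad G=QR,\qquad\Pi\xi=\xi.
\]
Furthermore, $\bPi(o,\cdot)$ is the law of $(X_\tau,\tau)$ under $\tP$, and for
$n\ge0$, $w\in\Lambda_n$,
\begin{equation}\label{eq:tails}
  \theta\le\bQ(\Lambda_n)\le\theta+Ce^{-cn},\qquad
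  \norm{\Pi(o,w)}_k+\norm{R(o,w)}_k\le Ce^{-cn}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\gamma^v_j$ exists and ends at $u$, and let $j\le n\le\infty$.
Concatenations and initial pieces of admissible paths are admissible. Hence
$\gamma^v_n$ exists and has a cut at $j$ if and only if $\gamma^u_{n-j}$ exists.
In that case $\gamma^v_n$ is the concatenation of $\gamma^v_j$ and
$\gamma^u_{n-j}$. Its cuts before $j$ are those of the first piece, and its cuts
after $j$ are those of the second, shifted by $j$. The two pieces use orderings
from disjoint layers.

Decomposing $\gamma^v_n$ at its last cut before $n$ gives $Q=I+Q\Pi$, hence
$Q=\sum_{i\ge0}\Pi^i$. Decomposing $\gamma^v_\infty$ at its last cut in $[0,n]$
gives $G=QR$. Also, $\Pi(v,u)\xi(u)$ is the $P_\omega$-probability that
$\gamma^v_\infty$ exists and $\gamma^v_\tau$ ends at $u$. Summing over $u$ gives
$\Pi\xi=\xi$. Taking expectations identifies $\bPi$, because the two factors are
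independent. Finally, \eqref{eq:tails} follows from \eqref{eq:input}, since
$Q(o,\Lambda_n)=\xi^{(n)}(o)$ and $0\le\Pi,R\le1$.
\end{proof}

By independence $\bQ=I+\bPi\,\bQ$, so $\bQ$ is the Green function of a random
walk with exponential tails. The next lemma is proved in
Appendix~\ref{sec:app}.

\begin{lemma}[Annealed estimates]\label{lem:annealed}
\leavevmode
\begin{itemize}
\item[(a)] $|\bQ(x,n)-\theta g_n(x)|\le Cn^{-d/2-1}e^{-c\norm x/\sqrt n}$ for
$n\ge1$. In particular $\bQ(w)\le C\pn w^{-d}$.
\item[(b)] If $\pn{w-v}\le\pn w/2$, then
$|\bQ(v)-\bQ(w)|\le C\pn{w-v}\pn w^{-d-1}$. For all $v,w$ the same bound holds
with $\pn{w-v}^{d+1}$ in place of $\pn{w-v}$.
\item[(c)] If $a$ has finite support contained in one layer and $e$ is a unit
vector of $\Z^{d+1}$, then
$\sum_v|\bQ a(v+e)-\bQ a(v)|^2\le C\sum_wa(w)^2$.
\end{itemize}
\end{lemma}

\subsection{A moment inequality}

Write $\E_{j,v}$ for the conditional expectation given $\omega$ in $\Box_j(v)$,
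so that $\E_{0,v}=\E$. For a given $k$, we call a random variable $Z$ a
\emph{noise at $v$ of size $b$} if
\[
  \E Z=0\qquad\text{and}\qquad
  \norm{Z-\E_{j,v}Z}_k\le b\,(1+j)^{-d-3}\quad\text{for all }j\ge0.
\]

\begin{lemma}\label{lem:moment}
Let $A$ be adapted with $A(v)\in L^k$, and let $Z(v)$ be a noise at $v$ of size
$b(v)$. For finite sums, and hence for a.s.\ absolutely convergent ones,
\[
  \Big\|\sum_vA(v)Z(v)\Big\|_k^2
  \le C\Big\|\sum_vA(v)^2b(v)^2\Big\|_{k/2}
  \le C\sum_v\norm{A(v)}_k^2\,b(v)^2.
\]
\end{lemma}

\begin{proof}
Write $Z(v)=\sum_{j\ge1}Z_j(v)$ with $Z_j(v)=(\E_{j,v}-\E_{j-1,v})Z(v)$. Then
$\norm{Z_j(v)}_k\le2b(v)j^{-d-3}$. Fix $j$ and a residue class modulo
$(2j+1)\Z^{d+1}$, and list the relevant sites $v_1,v_2,\dots$ of this class in
order of time. Their boxes $\Box_j(v_i)$ are disjoint.

Let $\mathcal H_{i-1}$ be generated by $\FF_{t(v_i)}$ and by $\omega$ in the boxes
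$\Box_j(v_l)$, $l<i$. Then $A(v_i)$ is $\mathcal H_{i-1}$-measurable, while
$Z_j(v_i)$ is centred, $\mathcal H_i$-measurable and independent of
$\mathcal H_{i-1}$. For martingale differences $d_i$, Rosenthal's inequality
\citep[Theorem~2.12]{HH} states that
\[
  \E\Big|\sum_id_i\Big|^k\le C\,\E\Big(\sum_i\E[d_i^2|\mathcal H_{i-1}]\Big)^{k/2}
  +C\sum_i\E|d_i|^k.
\]
It gives
$\norm{\sum_iA(v_i)Z_j(v_i)}_k\le Cj^{-d-3}\norm{\sum_vA(v)^2b(v)^2}_{k/2}^{1/2}$.
Now sum over the $(2j+1)^{d+1}$ classes and over $j$.
\end{proof}

By \eqref{eq:input}, $\xi(v)-\theta$ is a noise at $v$ of size $C$. Our other
noises come from the following lemma.

\begin{lemma}\label{lem:noise}
Let $H$ be a deterministic function of finite paths from $v$. Let $H^*(u)$ be the
maximum of $|H|$ over paths from $v$ to $u$, and zero if there are none. Then
$Z\coloneqq\xi(v)E_\omega[H(\gamma^v_\tau)]$ satisfies
\[
  \norm{Z-\E_{j,v}Z}_k\le Ce^{-cj}b,\qquad
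  b\coloneqq\sum_ue^{-c(t(u)-t(v))}H^*(u).
\]
In particular, $Z-\E Z$ is a noise at $v$ of size $Cb$.
\end{lemma}

\begin{proof}
We have $Z=\sum_u\Pi_H(v,u)\xi(u)$, where $\Pi_H$ is defined like $\Pi$ with the
additional weight $H$. With $n=t(u)-t(v)$, the variable $\Pi_H(v,u)$ depends only
on $\Box_n(v)$ and has norm at most $Ce^{-cn}H^*(u)$. Replace $\xi(u)$ by
$\xi^{(j-n)}(u)$ if $j\ge2n$, and by $0$ otherwise. The resulting term depends
only on $\Box_j(v)$, and the error has norm at most $Ce^{-c(n+j)}H^*(u)$. The
claim follows since $\E_{j,v}$ is a contraction.
\end{proof}

\subsection{Comparison with the annealed kernel}

A \emph{source} is a uniformly bounded adapted field $m$ that vanishes outside
finitely many layers. Put $\hx\coloneqq\xi/\theta$; when it precedes a kernel, it
stands for a diagonal matrix. With a source we associate
\[
  \mu\coloneqq mQ,\qquad h\coloneqq m\,\hx\,\bQ,\quad\text{that is,}\quad
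  h(w)=\sum_vm(v)\hx(v)\bQ(w-v).
\]
The field $\mu$ is adapted and solves $\mu=m+\mu\Pi$. Define
$N\coloneqq I-(I-\Pi)\,\hx\,\bQ$. Then
\begin{equation}\label{eq:duhamel}
  \mu=h+\mu N,
\end{equation}
where all sums are finite because the kernels are supported in cones. Using
$\Pi\hx=\hx$ and $\bQ=I+\bPi\,\bQ$ we can rewrite $N$ as
\[
  N(v,w)=\sum_u\big(\Pi(v,u)\hx(u)-\bPi(v,u)\big)\big(\bQ(w-u)-\bQ(w-v)\big).
\]
Lemma~\ref{lem:noise} and Lemma~\ref{lem:annealed}(b),(c) now show that, for $a$
finitely supported in one layer,
\begin{align}
  &N(v,w)\text{ is a noise at $v$ of size }C\kappa(w-v)^{1/2},\label{eq:N1}\\
  &Na(v)\text{ is a noise at $v$ of size $b(v)$, where }
   \textstyle\sum_vb(v)^2\le C\sum_wa(w)^2.\label{eq:N2}
\end{align}

We also need to restart the equation at a time $s$. The adapted field
\[
  \mu^{[s]}(u)\coloneqq\one_{\{t(u)\ge s\}}\sum_{t(v)<s}\mu(v)\Pi(v,u)
\]
is the mass that enters $\{t\ge s\}$ at $u$. Solving $\mu=m+\mu\Pi$ on this
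half-space gives
\begin{equation}\label{eq:restart}
  \mu(w)=\sum_{t(u)\ge s}\big(\mu^{[s]}(u)+m(u)\big)Q(u,w),\qquad t(w)\ge s.
\end{equation}
Let $S_s\coloneqq\mu^{[s]}\,\hx\,\bQ$ be the result of continuing with the
annealed kernel instead. Multiplying the identity
$(\mu\one_{\{t<s\}})(I-\Pi)=m\one_{\{t<s\}}-\mu^{[s]}$ by $\hx\,\bQ$ yields
\begin{equation}\label{eq:smooth}
  S_s(w)=\sum_{t(v)<s}\Big(m(v)\hx(v)\bQ(w-v)+\mu(v)N(v,w)\Big),
  \qquad t(w)\ge s.
\end{equation}

\section{Stability of the renewal equation and the local limit theorem}
\label{sec:llt}

The main step towards Theorem~\ref{thm:llt} is the following estimate.

\begin{proposition}[Stability]\label{prop:stab}
For each $k\ge2$ there is $C$ such that for every source $m$ and every site $w$
\[
  \norm{\mu(w)}_k^2\le C\sum_v\kappa(w-v)
  \big(\norm{h(v)}_k^2+\norm{m(v)}_k^2\big).
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:llt}}

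\emph{Step 1: the stationary field.} Let $\psi_s$ and $h_s$ be the fields $\mu$
and $h$ of the source $\theta^{-1}\one_{\Lambda_s}$. Thus
$h_s(v)=\theta^{-2}\sum_{u\in\Lambda_s}\xi(u)\bQ(v-u)$, which vanishes for
$t(v)<s$. By \eqref{eq:tails} and Lemmas~\ref{lem:annealed}(a)
and~\ref{lem:moment},
\begin{equation}\label{eq:hs}
  \norm{h_s(v)-1}_k\le C(1+t(v)-s)^{-d/4},\qquad t(v)\ge s.
\end{equation}
For $s'<s<t(w)$ apply Proposition~\ref{prop:stab} to
$\theta^{-1}(\one_{\Lambda_s}-\one_{\Lambda_{s'}})$. Use \eqref{eq:hs} where
$t(v)\ge(s+t(w))/2$, and \eqref{eq:sums} elsewhere. This gives
$\norm{\psi_s(w)-\psi_{s'}(w)}_k^2\le C(t(w)-s)^{-d/2}$. Hence, as $s\to-\infty$,
$\psi_s$ converges to a stationary adapted field $\psi$ of mean one, and
\begin{equation}\label{eq:psi}
  \norm{\psi_s(w)-\psi(w)}_k\le C(t(w)-s)^{-d/4},\qquad
  \sup_{s,w}\norm{\psi_s(w)}_k<\infty.
\end{equation}
The expression under the limit in \eqref{eq:phi} equals $\psi_sR(w)$ and has mean
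one. By \eqref{eq:tails} and \eqref{eq:psi} it converges in $L^k$, and
$\varphi=\psi R$.

\smallskip\noindent
\emph{Step 2: the kernel $Q$.} Put $\rho(w)\coloneqq\pn w^{-d}r(\pn w^2)$. We
claim that
\begin{equation}\label{eq:Qllt}
  \norm{Q(o,w)-\hx(o)\bQ(w)\psi(w)}_k\le C\rho(w).
\end{equation}
This is trivial unless $n\coloneqq t(w)\ge1$. Let $s=\lfloor n/2\rfloor$ and
$m=\one_{\{o\}}-\theta^{-2}\bQ(w)\xi^{(s)}(o)\one_{\Lambda_s}$. This is a source,
with
\[
  \mu=Q(o,\cdot)-\theta^{-1}\xi^{(s)}(o)\bQ(w)\psi_s,\qquad
  h=\hx(o)\bQ(\cdot)-\theta^{-1}\xi^{(s)}(o)\bQ(w)h_s.
\]
By \eqref{eq:input} and \eqref{eq:hs},
\[
  \norm{h(v)}_k\le C|\bQ(v)-\bQ(w)|
  +C\bQ(w)\big(n^{-d/4}+\one_{\{t(v)<3n/4\}}\big).
\]
Proposition~\ref{prop:stab}, together with \eqref{eq:sums}, \eqref{eq:input} and
\eqref{eq:psi}, bounds the square of the left-hand side of \eqref{eq:Qllt} by
\[
  C\sum_v\kappa(w-v)|\bQ(v)-\bQ(w)|^2+C\bQ(w)^2n^{-d/2}+C\kappa(w).
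\]
By Lemma~\ref{lem:annealed}, each of the regions $\pn{w-v}\le\pn w/2$ and
$\pn v\le\pn w/2$ contributes to the sum at most
$C\kappa(w)\sum_{\pn u\le\pn w}\pn u^{-2d}\le C\rho(w)^2$. The rest of the sum
and the second term are at most $C\pn w^{-3d}$. Since
$\pn w^{-3d}+\kappa(w)\le C\rho(w)^2$, this proves \eqref{eq:Qllt}.

\smallskip\noindent
\emph{Step 3: the kernel $G$.} We have
\[
  G(o,w)-\hx(o)\bQ(w)\varphi(w)
  =\sum_v\big[Q(o,v)-\hx(o)\bQ(w)\psi(v)\big]R(v,w).
\]
By \eqref{eq:Qllt} and Lemma~\ref{lem:annealed}(b), the bracket has
$L^{2k}$-norm at most $C\pn{w-v}^{d+1}\rho(w)$. H\"older's inequality and
\eqref{eq:tails} bound the $L^k$-norm of the sum by $C\rho(w)$. With
Lemma~\ref{lem:annealed}(a) this gives \eqref{eq:llt}.

Summing \eqref{eq:llt} over $x$ gives the bound on $\EE_n$. Summing its $k$-th
power shows that the second term in \eqref{eq:as} has $L^k(\tP)$-norm at most
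$Cn^{d/(2k)}r(n)$. As $k$ is arbitrary, \eqref{eq:as} follows by Borel--Cantelli.
\qed

\subsection{Moment bounds for the quenched kernel}

Applying Lemma~\ref{lem:moment} directly to \eqref{eq:duhamel} gives a
convolution inequality for $\norm{\mu(\cdot)}_k^2$ with kernel $C\kappa$. This
kernel is summable, but not small. In this subsection and the next two we work
on a large scale to obtain a small kernel, to which the following lemma applies.

\begin{lemma}\label{lem:conv}
We have $\kappa*\kappa\le C\kappa$ and
$\kappa*\pn\cdot^{-2d}\le C\pn\cdot^{-2d}$. Let $a,a_0,J\ge0$ be functions on
$\Z^{d+1}$ such that $a$ is bounded, $\sum J\le1/2$ and $J\le K\kappa$. If
$a\le a_0+J*a$, then $a\le C_K\,\kappa*a_0$.
\end{lemma}

\begin{proof}
For the first two bounds, note that $\pn v\ge\pn w/2$ or $\pn{w-v}\ge\pn w/2$,
and use \eqref{eq:sums}. Likewise, if $w=v_1+\dots+v_i$, then
$\pn{v_l}\ge\pn w/i$ for some $l$. Therefore
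$J^{*i}\le Ki^{2d+3}2^{1-i}\kappa$. Iterating the inequality gives
$a\le\sum_{i\ge0}J^{*i}*a_0$.
\end{proof}

\begin{lemma}[Upper bound]\label{lem:upper}
For $n\ge1$ and $x\in\Z^d$ we have
$\norm{Q(o,(x,n))}_k\le Cn^{-d/2}e^{-c\norm x/\sqrt n}$. In particular,
$\sup_n\sum_{w\in\Lambda_n}\norm{Q(o,w)}_k<\infty$.
\end{lemma}

\begin{proof}
Let $\mu=Q(o,\cdot)$, let $L$ be a large integer, and let $B(w)$ be the set of
sites in the layer of $w$ within distance $L$ of $w$. Put
\[
  a(w)\coloneqq\norm{\mu(B(w))}_k^2\le1,\qquad
  b(w)\coloneqq\Big\|\sum_{v\in B(w)}\mu(v)^2\Big\|_{k/2}\le1.
\]
We bound $a$ by $b$ with a constant independent of $L$, and then $b$ by $a$ with
a small constant.

\smallskip\noindent
\emph{Step 1.} Let $s=t(w)\ge1$ and $w'=w+(\mathbf 0,L^2)$. We have
$\mu^{[s]}\ge0$, and $\mu^{[s]}=\mu$ on $\Lambda_s$. So for large $L$, by
Lemma~\ref{lem:annealed}(a),
\[
  \E[S_s(w')|\FF_s]\ge\sum_{u\in\Lambda_s}\mu(u)\bQ(w'-u)\ge cL^{-d}\mu(B(w)).
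\]
Jensen's inequality, \eqref{eq:smooth}, \eqref{eq:N1} and Lemma~\ref{lem:moment}
give
\[
  a(w)\le CL^{2d}\bQ(w')^2
  +CL^{2d}\Big\|\sum_{t(v)<s}\kappa(w'-v)\mu(v)^2\Big\|_{k/2}.
\]
If $t(v)<s$ and $u\in B(v)$, then $\pn{w'-v}\ge c(L+\pn{w-u})$. Averaging over
$u\in B(v)$ we obtain
\begin{equation}\label{eq:ab}
  a\le C_L\pn\cdot^{-2d}+J_0*b,\qquad
  J_0(u)\coloneqq CL^d(L+\pn u)^{-2d-2}.
\end{equation}
This also holds on $\{t\le0\}$, where $a$ has finite support. Note that
$\sum J_0\le C$ uniformly in $L$.

\smallskip\noindent
\emph{Step 2.} Let $t(w)>L^2$ and $s=t(w)-L^2$. For $t(v)<s$ let $Y(v)$ be the
$\ell^2(B(w))$-norm of the function
\[
  z\mapsto\sum_{t(u)\ge s}\Pi(v,u)Q(u,z),
\]
which is bounded by $Q(v,z)$. Then $Y(v)\le1$, and $Y(v)$ is
$\FF^{t(v)}$-measurable. By \eqref{eq:restart},
\begin{equation}\label{eq:l2}
  \Big(\sum_{z\in B(w)}\mu(z)^2\Big)^{1/2}
  \le\sum_{j\ge1}\sum_{v\in\Lambda_{s-j}}\mu(v)Y(v).
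\end{equation}
For $v\in\Lambda_{s-j}$ and $x=x(w)-x(v)$ we have the three bounds
\[
  \E Y(v)\le Ce^{-cj},\qquad
  \E Y(v)\le Ce^{-c\norm x/\sqrt{L^2+j}},\qquad
  (\E Y(v))^2\le\E\sum_{z\in\Lambda_{L^2+j}}Q(o,z)^2.
\]
The first comes from the tail of $\bPi$, and the second from
Lemma~\ref{lem:annealed}(a). Concerning the third, $G=QR$ implies
$Q(o,z)\xi(z)\le G(o,z)$, and the two factors on the left are independent. Hence,
by \eqref{eq:noatom},
\[
  \theta\,\E\sum_{z\in\Lambda_n}Q(o,z)^2\le\E\max_{z\in\Lambda_n}G(o,z)
  \xrightarrow{n\to\infty}0.
\]
Take the geometric mean of the three bounds and use
$\norm{Y(v)}_k\le(\E Y(v))^{1/k}$. We find $\delta_L\to0$ such that
\[
  \norm{Y(v)}_k\le\delta_L\,e^{-cj}(1+\norm x/L)^{-2d-2}.
\]

By Minkowski's inequality given $\FF_{s-j}$, the $L^k$-norm of the inner sum in
\eqref{eq:l2} does not decrease when $Y(v)$ is replaced by this bound. The bound
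varies only by a constant factor over each set $B(u)$. Therefore
$b(w)^{1/2}\le(J_1*a^{1/2})(w)$, where
\[
  J_1(x,L^2+j)\coloneqq C\delta_LL^{-d}e^{-cj}(1+\norm x/L)^{-2d-2}\,
  \one_{\{j\ge1\}}.
\]
For large $L$ we have $\sum J_1\le C\delta_L\le1$. On $\{t\le L^2\}$ the function
$b$ has finite support. So the Cauchy--Schwarz inequality gives
$b\le C_L\kappa+J_1*a$ everywhere.

\smallskip\noindent
\emph{Step 3.} Insert this into \eqref{eq:ab} and fix $L$ such that
$\sum J_0*J_1\le1/2$. Since $J_0,J_1\le C_L\kappa$, Lemma~\ref{lem:conv} yields
$a\le C\pn\cdot^{-2d}$. Thus $\norm{\mu(w)}_k\le C\pn w^{-d}$ for every $k$. The
claim follows from $\E\mu(w)^k\le\bQ(w)^{1/2}(\E\mu(w)^{2k-1})^{1/2}$ and
Lemma~\ref{lem:annealed}(a).
\end{proof}

\subsection{Loss of memory}

We next show that only the net mass which a source puts on $\CC$ survives in the
long run.

\begin{lemma}\label{lem:memory}
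If the source $m$ vanishes outside a deterministic finite set, then
\[
  \limsup_{n\to\infty}\sum_{w\in\Lambda_n}\E|\mu(w)|
  \le\E\Big|\sum_vm(v)\xi(v)\Big|.
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $m$.

\smallskip\noindent
\emph{Step 1: masses of opposite sign cannot stay close.} The field
$\Delta\coloneqq|m|+|\mu|\Pi-|\mu|$ is adapted and non-negative, and
$|\mu|=(|m|-\Delta)Q$. Sum this identity over $\Lambda_n$, take expectations and
use \eqref{eq:tails}. Letting $n\to\infty$ gives
\[
  \theta\sum_v\E\Delta(v)\le\sum_v\E|m(v)|<\infty.
\]
Let $n$ be later than the support of $m$, let $v,v'\in\Lambda_n$ and
$t(w)\ge n$. Apply the algebraic identity \eqref{eq:restart} to both $|\mu|$ and
$\mu$. Since $|\mu|^{[n]}\ge|\mu^{[n]}|$,
\begin{align*}
  \sum_{t(u)\ge n}\Delta(u)Q(u,w)
  &\ge\sum_u|\mu^{[n]}(u)|Q(u,w)-\Big|\sum_u\mu^{[n]}(u)Q(u,w)\Big|\\
  &\ge2\big(\mu_+(v)\wedge\mu_-(v')\big)\big(Q(v,w)\wedge Q(v',w)\big),
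\end{align*}
where $\mu_\pm$ are the positive and negative parts. Fix $y\in\Z^d$ and take
$v'=v+(y,0)$, $w=v+(\mathbf 0,\norm y)$. The last two factors are independent.
The second has positive mean, because it is positive when all sites in a suitable
finite box are open. Summing over $v$ gives
\begin{equation}\label{eq:cancel}
  \sum_{v\in\Lambda_n}\E\big[\mu_+(v)\wedge\mu_-(v+(y,0))\big]
  \le C_y\sum_{t(u)\ge n}\E\Delta(u)\xrightarrow{n\to\infty}0.
\end{equation}

\smallskip\noindent
\emph{Step 2: sums over cubes.} Partition $\Lambda_n$ into cubes $B$ of side
$L$. We have
\[
  |\mu|(B)-|\mu(B)|=2\big(\mu_+(B)\wedge\mu_-(B)\big)
  \le2\sum_{v,v'\in B}\mu_+(v)\wedge\mu_-(v').
\]
So \eqref{eq:cancel} shows that $\E|\mu|(\Lambda_n)=\sum_B\E|\mu(B)|+o(1)$.

By \eqref{eq:duhamel}, $\mu(B)-h(B)=\sum_v\mu(v)N\one_B(v)$. We apply
Lemmas~\ref{lem:moment} and~\ref{lem:upper}. For $t(v)\ge n/2$ we use
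\eqref{eq:N2} and $\norm{\mu(v)}_2^2\le Cn^{-d}$. For the other terms we use
\eqref{eq:N1} and $\sum_{t(v)<n/2}\norm{\mu(v)}_2^2\le C\sqrt n$. The result is
\[
  \norm{\mu(B)-h(B)}_2\le CL^dn^{-d/2}\big(L^{-d/2}+n^{-1/4}\big).
\]
For $K\ge1$ and large $n$, at most $C(K\sqrt n/L)^d$ cubes meet
$\{\norm x\le K\sqrt n\}$. The others carry expected $|\mu|$-mass at most
$Ce^{-cK}$ in total. Hence
\[
  \E|\mu|(\Lambda_n)\le\E|h|(\Lambda_n)+CK^dL^{-d/2}+Ce^{-cK}+o(1).
\]
By Lemma~\ref{lem:annealed}(a), $\sum_{w\in\Lambda_n}|\bQ(w-v)-\bQ(w)|\to0$ for
fixed $v$. Therefore $\E|h|(\Lambda_n)\to\E|\sum_vm(v)\xi(v)|$. Now let
$n\to\infty$, then $L\to\infty$, and then $K\to\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:stab}}

Put $a(v)\coloneqq\norm{\mu(v)}_k^2$ and
$a_0(v)\coloneqq\norm{h(v)}_k^2+\norm{m(v)}_k^2$. By Lemma~\ref{lem:upper}, $a$ is
bounded. Take integers $1\le L<M$ and, given $w$, let $s=t(w)-M$. We replace the
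quenched evolution between times $s$ and $s+L$ by the annealed one. For
$t(u)\ge s$ define
\[
  Q'(u,w)\coloneqq\theta^{-1}\,\E[\hx(u)|\FF_{s+L}]
  \sum_{z\in\Lambda_{s+L}}\bQ(z-u)Q(z,w).
\]
This variable is $\FF^{t(u)}$-measurable and vanishes if $t(u)>s+L$. By
\eqref{eq:restart},
\begin{equation}\label{eq:three}
  \mu(w)=\sum_{t(u)\ge s}m(u)Q(u,w)+\sum_u\mu^{[s]}(u)Q'(u,w)
  +\sum_u\mu^{[s]}(u)(Q-Q')(u,w).
\end{equation}
The first sum runs over a finite cone, so its squared norm is at most
$C_M(\kappa*a_0)(w)$.

\smallskip\noindent
\emph{The second sum.} As $\mu^{[s]}$ is adapted, this sum equals
\[
  \theta^{-1}\sum_{z\in\Lambda_{s+L}}\E[S_s(z)|\FF_{s+L}]\,Q(z,w),
\]
and the two factors in each term are independent. By \eqref{eq:smooth},
\eqref{eq:N1} and Lemma~\ref{lem:moment},
\[
  \norm{S_s(z)}_k^2\le C_L(\kappa*a_0)(z)
  +C\big((\kappa\one_{\{t>L\}})*a\big)(z),\qquad z\in\Lambda_{s+L}.
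\]
Here we used that the first part of \eqref{eq:smooth} differs from $h(z)$ only by
terms from a cone of height $L$. Let
$J_2(z)\coloneqq\norm{Q(o,z)}_k\one_{\Lambda_{M-L}}(z)$. Lemma~\ref{lem:upper}
gives $\sum J_2\le C$. By the Cauchy--Schwarz inequality, the squared norm of the
second sum is at most
\[
  C_{L,M}(\kappa*a_0)(w)+C\big(J_2*(\kappa\one_{\{t>L\}})*a\big)(w).
\]

\smallskip\noindent
\emph{The third sum.} Its terms are $\mu(v)\Pi(v,u)(Q-Q')(u,w)$ with
$t(v)<s\le t(u)$, and the three factors are independent. So its norm is at most
$(J_3*a^{1/2})(w)$, where
\[
  J_3(w-v)\coloneqq\one_{\{t(v)<s\}}\sum_{t(u)\ge s}
  \norm{\Pi(v,u)}_k\norm{(Q-Q')(u,w)}_k.
\]
By translation invariance $J_3$ is well defined. By \eqref{eq:tails},
$J_3\le C_{L,M}\kappa$ and
\[
  \sum J_3\le C\sum_{i=0}^Me^{-ci}\varepsilon_i,\qquad
  \varepsilon_i\coloneqq\sum_{u\in\Lambda_{s+i}}\norm{(Q-Q')(u,w)}_k.
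\]
Lemma~\ref{lem:upper} gives $\varepsilon_i\le C$. For $i<L$, translation
invariance shows that $\varepsilon_i=\sum_{z\in\Lambda_{M-i}}\norm{m_{L-i}Q(z)}_k$
for the finitely supported sources
\[
  m_\ell\coloneqq\one_{\{o\}}
  -\theta^{-2}\,\E[\xi(o)|\FF_\ell]\,\bQ(\cdot)\one_{\Lambda_\ell}.
\]
By martingale convergence and \eqref{eq:hs}, $\E|\sum_vm_\ell(v)\xi(v)|\to0$ as
$\ell\to\infty$. The sums of $\norm{m_\ell Q(z)}_{2k}$ over a layer are bounded
uniformly in $\ell$ by Lemma~\ref{lem:upper}. Interpolating between $L^1$ and
$L^{2k}$ and using Lemma~\ref{lem:memory}, we get for fixed $i$
\[
  \limsup_{M\to\infty}\varepsilon_i
  \le C\Big(\E\Big|\sum_vm_{L-i}(v)\xi(v)\Big|\Big)^{1/(2k-1)}
  \xrightarrow{L\to\infty}0.
\]
Consequently $\lim_{L\to\infty}\limsup_{M\to\infty}\sum J_3=0$.

\smallskip\noindent
\emph{Conclusion.} Using Cauchy--Schwarz once more, \eqref{eq:three} gives
\[
  a\le C_{L,M}\,\kappa*a_0+J*a,\qquad
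  J\coloneqq C\big(J_2*(\kappa\one_{\{t>L\}})+J_3\big)\le C_{L,M}\kappa.
\]
By \eqref{eq:sums}, $\sum J\le CL^{-d/2}+C\sum J_3$. Choose first $L$ and then
$M$ so that this is at most $1/2$. The choice does not depend on $m$, and
Lemma~\ref{lem:conv} completes the proof. \qed

\section{Rate of convergence and fluctuations in the quenched CLT}
\label{sec:clt}

\subsection{Proof of Theorem~\ref{thm:be}}

\begin{lemma}[Spatial averages]\label{lem:avg}
For every deterministic summable function $a$ on a layer $\Lambda_n$,
\[
  \Big\|\sum_wa(w)(\psi(w)-1)\Big\|_k^2+\Big\|\sum_wa(w)(\varphi(w)-1)\Big\|_k^2
  \le C\sum_wa(w)^2.
\]
\end{lemma}

\begin{proof}
We may assume that $a$ has finite support. By \eqref{eq:duhamel},
$\sum_wa(w)(\psi_s-h_s)(w)=\sum_v\psi_s(v)Na(v)$. Apply Lemma~\ref{lem:moment}
with \eqref{eq:N2} and \eqref{eq:psi}, and let $s\to-\infty$ using \eqref{eq:hs}.
This proves the bound for $\psi$.

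Since $\sum_v\bR(v,w)=\E\varphi(w)=1$,
\[
  \sum_wa(w)(\varphi(w)-1)=\sum_v\psi(v)\,(R-\bR)a(v)+\sum_v(\psi(v)-1)\,\bR a(v).
\]
Use Lemma~\ref{lem:noise} with $H$ the sum of $a$ along the path, last site
excluded. It shows that $(R-\bR)a(v)$ is a noise whose size is the convolution of
$|a|$ with a fixed summable function. Lemma~\ref{lem:moment} and Young's
inequality then bound the first sum. For the second, apply the bound for $\psi$
on each layer $\Lambda_{n-j}$. There the $\ell^2$-norm of $\bR a$ is at most
$Ce^{-cj}$ times that of $a$.
\end{proof}

Comparing Riemann sums with integrals, we have
\begin{equation}\label{eq:K}
  \KK_n\le\EE_n+Cn^{-1/2}
  +\sup_{y\in\Z^d}\Big|\sum_{x\le y}g_n(x)(\varphi(x,n)-1)\Big|.
\end{equation}
The function $g_n$ has product form. So a cube $[0,A_n]^d$ with $c\le A_n\le C$
can be divided into rectangles $I_x$ of volume $g_n(x)$, arranged in the order of
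$\Z^d$. The supremum in \eqref{eq:K} is at most $\sup_z|T(z)|$ for the continuous
field
\[
  T(z)\coloneqq\sum_x\operatorname{vol}(I_x\cap[0,z])\,(\varphi(x,n)-1),\qquad
  z\in[0,A_n]^d.
\]
As $\operatorname{vol}(I_x)\le Cn^{-d/2}$, Lemma~\ref{lem:avg} gives
$\norm{T(z)-T(z')}_k\le Cn^{-d/4}\norm{z-z'}^{1/2}$. Also $T(0)=0$. For $k>2d$,
the moment form of Kolmogorov's continuity theorem
\citep[Theorem~I.2.1]{RY} yields
$\norm{\sup_z|T(z)|}_k\le Cn^{-d/4}\le Cr(n)$. Together with
Theorem~\ref{thm:llt} this proves Theorem~\ref{thm:be}. \qed

\begin{remark}[Support of $\varphi$]\label{rem:support}
Almost surely, $\varphi(o)>0$ if and only if $o$ lies on a doubly infinite open
path. This answers a question raised in the arXiv version of \citet{BBDS1}.
Necessity is clear from \eqref{eq:phi}, and the case $p=1$ is trivial.

For sufficiency, let $A_j\coloneqq\{v\in\Lambda_{-j}:G(v,o)>0\}$, which is
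$\FF^{-j}$-measurable. Given $\FF^{-j}$, the set $A_{j+1}$ is empty with
probability at least $(1-p)^{3^d|A_j|}$. Hence $|A_j|\to\infty$ a.s.\ on the
event that $o$ lies on a doubly infinite open path. Counting only paths with a
cut in $\Lambda_{-j}$ gives $\varphi(o)\ge\sum_{v\in A_j}\psi(v)G(v,o)$. Since
$\psi$ is adapted, Lemma~\ref{lem:avg} and Chebyshev's inequality yield
$\Pr(\varphi(o)=0\,|\,\FF^{-j})\le C/|A_j|$. Let $j\to\infty$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:fluct}}

Constants may now depend on $f$. Let $s_n\coloneqq\sqrt n\,r(n)$, so that $s_n^2$
is of the order of $\sum_{t=1}^nt^{-d/2}$. Define
\[
  \lambda_n(x,t)\coloneqq\nabla F(x/\sqrt n,t/n),\qquad
  D(v)\coloneqq\sum_u\Pi(v,u)\xi(u)\big(x(u)-x(v)\big).
\]
The vector $D(v)$ is the quenched mean displacement from $v$ up to the first cut.
It is centred by symmetry, so by Lemma~\ref{lem:noise} its coordinates are noises
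at $v$ of size $C$.

\begin{lemma}[Linearisation]\label{lem:lin}
As $n\to\infty$,
\[
  \xi(o)\,s_nW_n(f)-\sum_{0\le t(v)<n}Q(o,v)\,\lambda_n(v)\cdot D(v)
  \to0\qquad\text{in }L^2(\Pr).
\]
\end{lemma}

\begin{proof}
Let $F_n(x,t)\coloneqq\sqrt n\,F(x/\sqrt n,t/n)$. Telescoping along the cuts of
$\gamma^o_\infty$ gives
\begin{equation}\label{eq:tele}
  \xi(o)\,s_nW_n(f)=\sum_{0\le t(v)<n}Q(o,v)Z_n(v),
\end{equation}
where, with $j=n-t(v)$,
\[
  Z_n(v)\coloneqq\xi(v)E_\omega\big[F_n(\gamma^v_\infty(\tau\wedge j))-F_n(v)\big].
\]
To compute $\E Z_n(v)$, expand $F$ to third order, counting time as order two.
Terms that are odd in space vanish by symmetry, and
$\partial_sF=-\frac{\sigma^2}2\Delta F$, where $\Delta$ is now the Laplacian. By
\eqref{eq:input},
\[
  |\E Z_n(v)|\le Cn^{-1/2}\big|\tE\big[(X_{\tau\wedge j}\cdot e_1)^2
  -\sigma^2(\tau\wedge j)\big]\big|+Cn^{-3/2}
  \le Cn^{-1/2}e^{-cj}+Cn^{-3/2}.
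\]
Since $Q(o,\Lambda_t)\le1$, the means contribute $O(n^{-1/2})$ to
\eqref{eq:tele}.

Next, $Z_n(v)-\lambda_n(v)\cdot D(v)$ has the form treated in
Lemma~\ref{lem:noise}, with $|H|\le C(l^2n^{-1/2}+l\one_{\{l>j\}})$ on paths of
length $l$. After centring it is a noise of size $C(n^{-1/2}+e^{-cj})$. By
Lemmas~\ref{lem:moment} and~\ref{lem:upper}, the second moment of its
contribution is at most
$C\sum_{t=0}^{n-1}(1+t)^{-d/2}(n^{-1}+e^{-c(n-t)})$, which tends to zero.
\end{proof}

The next lemma rules out degenerate limits. Its proof is given in
Subsection~\ref{sec:lower}.

\begin{lemma}[Variance lower bound]\label{lem:lower}
If $p<1$, then $\tE\big[(E_\omega[X_n]\cdot e_1)^2\big]\ge cs_n^2$ for all large
$n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:fluct}(a)]
For $d\ge3$, Lemma~\ref{lem:upper} gives $\sum_v\norm{Q(o,v)}_2^2<\infty$. By
Lemma~\ref{lem:moment}, $\chi\coloneqq\sum_vQ(o,v)D(v)$ converges in $L^2$. The
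$\lambda_n(v)$ are uniformly bounded and tend to
$\nabla F(0,0)=\Phi(\nabla f)$ for fixed $v$. So
$W_n(f)\to\chi\cdot\Phi(\nabla f)$ by Lemmas~\ref{lem:moment} and~\ref{lem:lin}.
Taking $f$ linear identifies $\chi$ with $\lim_nE_\omega[X_n]$. By symmetry
$\chi$ is centred with covariance a multiple of $I$, and this multiple is positive
by Lemma~\ref{lem:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fluct}(b)]
Now $s_n\to\infty$, so the term $v=o$ in Lemma~\ref{lem:lin} is negligible. For
$v=(x,t)$ with $t\ge1$, replace $Q(o,v)$ by the adapted field
$\xi^{(t)}(o)g_t(x)\psi(v)$. The difference has norm at most $C\rho(v)$, by
\eqref{eq:Qllt}, \eqref{eq:input} and Lemma~\ref{lem:annealed}(a). By
Lemma~\ref{lem:moment} the total error has second moment at most
$C\sum_{t=1}^nt^{-d/2}r(t)^2=o(s_n^2)$. Replacing $\xi^{(t)}(o)$ by $\xi(o)$ then
costs $O(1)$ in $L^2$, by H\"older's inequality and \eqref{eq:input}. Thus
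\begin{equation}\label{eq:Sigma}
  W_n(f)-\Sigma_n\to0\text{ in }L^2(\tP),\qquad
  \Sigma_n\coloneqq s_n^{-1}\sum_vc_n(v)\cdot\psi(v)D(v),
\end{equation}
where $c_n(x,t)\coloneqq g_t(x)\lambda_n(x,t)\one_{\{1\le t<n\}}$. These weights
are uniformly bounded, and for every unit vector $e$ of $\Z^{d+1}$
\begin{equation}\label{eq:weights}
  \sum_v|c_n(v+e)-c_n(v)|^2\le C,\qquad s_n^{-2}\sum_v|c_n(v)|^2\to V(f).
\end{equation}
For $d=1$ the limit is that of a Riemann sum. For $d=2$ it follows from
$\sum_xg_t(x)^2\sim(4\pi\sigma^2t)^{-1}$ and the continuity of $\nabla F$ at
$(0,0)$.

We approximate $\psi D$ by
$\eta_j(v)\coloneqq\psi_{t(v)-j}(v)\,\E_{j,v}D(v)$, and write $\Sigma_{n,j}$ for
the corresponding sum. By Lemma~\ref{lem:noise}, the coordinates of
$D(v)-\E_{j,v}D(v)$ are noises of size $Ce^{-cj}$. So Lemma~\ref{lem:moment} and
\eqref{eq:psi} give
\begin{equation}\label{eq:approx}
  \sup_n\norm{\Sigma_n-\Sigma_{n,j}}_2\le Cj^{-d/4}.
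\end{equation}

The field $\eta_j$ is stationary, bounded, centred and finitely dependent. By the
lattice symmetries, $\sum_v\E[\eta_j(o)\eta_j(v)^{\mathsf T}]=\beta_j^2I$ for some
$\beta_j\ge0$. By \eqref{eq:weights}, $\E\Sigma_{n,j}^2\to\beta_j^2V(f)$. For
$l\ge3$, finite dependence bounds the $l$-th cumulant of $\Sigma_{n,j}$ by
$C_{j,l}\,s_n^{-l}\sum_v|c_n(v)|^l\to0$. Hence $\Sigma_{n,j}$ is asymptotically
normal under $\Pr$. Any fixed finite set of sites affects $\Sigma_{n,j}$ only by
$O(1/s_n)$. So $\Sigma_{n,j}$ is asymptotically independent of every cylinder
event, and therefore of $B_0$.

Taking $f$ linear in \eqref{eq:approx} shows that $\beta_j$ converges to some
$\beta<\infty$. The convergence in law now follows from \eqref{eq:Sigma} and
\eqref{eq:approx}. Moreover $\E\Sigma_n^2\to\beta^2V(f)$, so \eqref{eq:Sigma} for
$f(y)=y_1$ and Lemma~\ref{lem:lower} force $\beta>0$.
\end{proof}

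\begin{proof}[Proof of Theorem~\ref{thm:fluct}(c)]
For $f(y)=\tanh y_1$ the limits in (a) and (b) are non-zero, so
$\liminf_n\tE|W_n(f)|>0$. Integration by parts gives $r(n)|W_n(f)|\le2\KK_n$,
which proves the first claim.

For bounded $f$, Lemma~\ref{lem:avg} and the midpoint rule give
\begin{equation}\label{eq:opt}
  r(n)\,\tE|W_n(f)|\le\sup|f|\;\tE[\EE_n]
  +n^{-d/4}\big(C_0\norm{fg_1}_{L^2(\R^d)}+o(1)\big)+O(1/n),
\end{equation}
with $C_0$ independent of $f$. If $d\ge2$, then $n^{-d/4}=o(r(n))$, and the same
$f$ proves the second claim.

If $d=1$, it suffices by (b) and \eqref{eq:opt} to find $f\in C_c^\infty(\R)$ with
$\beta\sqrt{2V(f)/\pi}>C_0\norm{fg_1}_{L^2(\R)}$. For $f(y)=e^{Ky}$ one computes
\[
  g_s(y)F(y,s)=e^{\sigma^2K^2/2}g_s(y-\sigma^2Ks),\qquad\nabla F=KF,
\]
and hence $V(f)=2K^2\norm{fg_1}_{L^2(\R)}^2$. Take $K$ large and multiply $f$ by
a smooth cut-off with values in $[0,1]$. By Fatou's lemma, the required
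inequality holds when the cut-off is wide enough.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lower}}\label{sec:lower}

For $t(u)\le n$ let $M(u)\coloneqq\sum_{w\in\Lambda_n}G(u,w)\,x(w)\cdot e_1$. We
must bound $\E M(o)^2$ from below. To do so we exhibit many sites at which
flipping $\omega$ changes $M(o)$ in a controlled way.

\smallskip\noindent
\emph{Step 1.} For an integer $\ell\ge2$ and $t(v)\le n-\ell$, put
\[
  v^\pm\coloneqq v+(\pm\ell e_1,\ell),\qquad
  \Gamma_v\coloneqq\xi(v^+)\xi(v^-)\big(M(v^+)-M(v^-)\big).
\]
We claim that $\E\Gamma_v\ge1$ if $\ell$ is large, uniformly in $v$ and $n$. As in
\eqref{eq:tele}, with $f(y)=y_1$,
\[
  M(u)=\xi(u)\,x(u)\cdot e_1+\sum_{t(u)\le t(z)<n}Q(u,z)Z_n(z).
\]
Here $Z_n(z)$ is centred by symmetry, bounded in $L^2$ and
$\FF^{t(z)}$-measurable. If $t(u')=t(u)$ and $j=t(z)-t(u)$, then
\[
  \big|\E[\xi(u')Q(u,z)Z_n(z)]\big|
  =\big|\E[(\xi(u')-\xi^{(j)}(u'))Q(u,z)Z_n(z)]\big|\le Ce^{-cj}.
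\]
At most $(2j+1)^d$ sites $z$ contribute for each $j$. With the FKG inequality we
obtain
\[
  \E\Gamma_v\ge2\ell\,\E[\xi(v^+)\xi(v^-)]-C\ge2\ell\theta^2-C,
\]
where $C$ does not depend on $\ell$. This proves the claim, and we fix such an
$\ell$.

\smallskip\noindent
\emph{Step 2.} Let $1\le t(v)\le n-\ell$. Consider the two rays
$v+(\pm ie_1,i)$, $0\le i\le\ell$, and put $v^*\coloneqq v+(e_1,1)$. Let $A_v$ be
the event that, in $\Box_{\ell+1}(v)\setminus\{v^*,v^+,v^-\}$, the sites on the
rays are open and all others are closed. Since $p<1$, $\Pr(A_v)$ is a positive
constant.

On $A_v\cap\{v^+,v^-\in\CC\}$, the only open predecessor of $v^*$ is $v$, and $v$
belongs to $\CC$ through the ray to $v^-$. Opening $v^*$ therefore changes $\xi$
only at $v^*$. Its sole effect on the walk is to send half of the mass at $v$ to
$v^+$ instead of $v^-$. Thus $M(o)$ changes by $G(o,v)\Gamma_v/2$. For
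\[
  \Psi_v\coloneqq(\omega(v^*)-p)\,\one_{A_v}\operatorname{sign}(\Gamma_v),
  \qquad\operatorname{sign}(0)\coloneqq0,
\]
it follows that
\[
  \E[M(o)\Psi_v]=\tfrac12p(1-p)\,\E\big[G(o,v)\one_{A_v}|\Gamma_v|\big]
  \ge c\,\bQ(v).
\]
In the last step we used $G(o,v)\ge Q(o,v)\xi(v)$, Step~1, and the independence
of $Q(o,v)$, $A_v$ and $\Gamma_v$.

\smallskip\noindent
\emph{Step 3.} Restrict $v$ to $(2\ell+3)\Z^{d+1}$. If $v\ne v'$ and
$t(v)\le t(v')$, then neither $\Psi_{v'}$ nor
$\one_{A_v}\operatorname{sign}(\Gamma_v)$ depends on $\omega(v^*)$. So the
$\Psi_v$ are orthogonal, and $|\Psi_v|\le1$. Bessel's inequality and
Lemma~\ref{lem:annealed}(a) give, for large $n$,
\[
  \E M(o)^2\ge c\sum_{\substack{v\in(2\ell+3)\Z^{d+1}\\1\le t(v)\le n-\ell}}
  \bQ(v)^2\ge c\,s_n^2.
\]
This proves the lemma. \qed

\appendix

\section{An auxiliary result}\label{sec:app}

Here we prove Lemma~\ref{lem:annealed} by the standard Fourier method for renewal
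sequences.

\begin{proof}[Proof of Lemma~\ref{lem:annealed}]
Let $q_n(\zeta)\coloneqq\sum_x\bQ(x,n)e^{i\zeta\cdot x}$ and
$A(\zeta,z)\coloneqq\tE[e^{i\zeta\cdot X_\tau}z^\tau]$. For small $|z|$ we have
$\sum_nq_n(\zeta)z^n=(1-A(\zeta,z))^{-1}$. By \eqref{eq:input}, $A$ is analytic in
a complex neighbourhood of $[-\pi,\pi]^d\times\{|z|\le1\}$. Since
$\bPi(o,u)=p3^{-d}>0$ for all $u\in U(o)$, the only solution of $A=1$ in this
compact set is $(0,1)$. There $\partial_zA=\tE[\tau]>0$.

By the implicit function theorem, the solutions near $(0,1)$ are
$z=e^{\nu(\zeta)}$ with $\nu$ analytic. By the lattice symmetries and
\eqref{eq:input}, $\nu(\zeta)=\sigma^2\zeta\cdot\zeta/2+O(|\zeta|^4)$. Integrating
over a circle of radius slightly larger than one, the residue theorem gives
\begin{equation}\label{eq:residue}
  q_n(\zeta)=\alpha(\zeta)e^{-n\nu(\zeta)}+O(e^{-cn})
\end{equation}
in a complex neighbourhood of $0$. It gives $q_n(\zeta)=O(e^{-cn})$ in a complex
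neighbourhood of the rest of $[-\pi,\pi]^d$. The function $\alpha$ is analytic and
even, and $\alpha(0)=\theta$ by \eqref{eq:tails}.

(a) Let $\zeta=y+i\eta$ with $y\in[-\pi,\pi]^d$ and $|\eta|\le\delta/\sqrt n$,
where $\delta>0$ is small and fixed. The preceding estimates give
\[
  \big|q_n(\zeta)-\theta e^{-n\sigma^2\zeta\cdot\zeta/2}\big|
  \le Cn^{-1}e^{-cn|y|^2}.
\]
Fourier inversion in $y$ yields
$e^{-\eta\cdot x}|\bQ(x,n)-\theta g_n(x)|\le Cn^{-d/2-1}$. Take $\eta$ of length
$\delta/\sqrt n$, pointing opposite to $x$.

(b) By (a) and the explicit form of $g_n$, a unit step from $w$ changes $\bQ$ by
at most $C\pn w^{-d-1}$ in a spatial direction, and by at most $C\pn w^{-d-2}$ in
the time direction. For steps that meet $\{t\le0\}$ this holds because only
finitely many of them change $\bQ$. Summing along a monotone lattice path from $w$
to $v$ gives the first claim. The second follows because $\bQ\le1$.

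(c) For $\zeta\in[-\pi,\pi]^d$ and $n\ge0$, \eqref{eq:residue} and the bound
following it give
\[
  |q_n(\zeta)|\le Ce^{-cn|\zeta|^2},\qquad
  |q_{n+1}(\zeta)-q_n(\zeta)|\le C|\zeta|^2e^{-cn|\zeta|^2}+Ce^{-cn}.
\]
With $q_n=0$ for $n<0$, it follows that
$\sum_{n\in\Z}\big(|\zeta|^2|q_n(\zeta)|^2+|q_{n+1}(\zeta)-q_n(\zeta)|^2\big)\le C$
uniformly in $\zeta$. Now apply Plancherel's identity on each layer.
\end{proof}

\end{document}
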